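# On Time and Band Limiting for the $n$-Variable Krawtchouk Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when time and band limiting for the $n$-variable Krawtchouk polynomials has a complete commuting family of band matrices. If each of the two regions is defined by a bound on a partial sum of the coordinates, we construct $n$ such matrices, of Gaudin type, with simple joint spectrum. For almost all parameters, no other pair of convex regions has a complete family. For the 2-variable polynomials of Hoare and Rahman we also exclude single operators: apart from an obvious symmetry of strips, only the scalars commute with the two limiting projections. Thus in several variables bispectrality does not imply Slepian's commutation property, even for half-planes.

*Mathematics Subject Classification:* 33C45; 33C50; 81R12.

## 1 Introduction

The Krawtchouk polynomials in several variables go back to Griffiths [1]. Hoare and Rahman [2] met them again as eigenfunctions of a Markov chain modelled on poker dice. They are terminating Aomoto–Gelfand series [3],
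$$
K_m(x)=\sum_{(k_{ij})}\frac{\prod_i(-x_i)_{\sum_j k_{ij}}\prod_j(-m_j)_{\sum_i k_{ij}}}{(-N)_{\sum k_{ij}}}\prod_{i,j=1}^n\frac{u_{ij}^{k_{ij}}}{k_{ij}!}. \tag{1.1}
$$
For $n=2$, Grünbaum and Rahman [4] found the conditions for orthogonality and a 5-term recurrence relation, and suggested that such recurrences could be useful in signal processing. The polynomials are bispectral for every $n$ [5, 6, 7].

Signal processing is where the bispectral problem came from [8]. Slepian and Pollak [9] found that the integral operator of time and band limiting commutes with a differential operator with simple spectrum, which makes its eigenfunctions computable. In one variable, bispectrality explains this in great generality [10, 11, 12]. In several variables commuting operators are known in special cases, such as balls [13] and quadrics [14]. Our aim is to decide the matter for the polynomials (1.1).

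We use the model of [6, 7, 15]. Put $d=n+1$, and let $V_N$ be the space of homogeneous polynomials of degree $N$ in $z_0,\dots,z_n$, with orthonormal basis $e_x=z^x/\sqrt{x!}$. A real orthogonal $d\times d$ matrix $O$ gives a second orthonormal basis
$$
f_m=\tilde z^{\,m}/\sqrt{m!},\qquad \tilde z_j=\sum_i O_{ij}z_i .
$$
When row $0$ and column $0$ of $O$ have no zeros, $\langle e_x,f_m\rangle$ is $K_m(x)$ times a function of $x$ and a function of $m$, with $u_{ij}=1-O_{00}O_{ij}/(O_{i0}O_{0j})$. The conditions in [4] express the orthogonality of the columns of $O$.

Let $\Delta=\{x\in\mathbb R^d: x_i\ge0,\ \sum x_i=1\}$. A *region* is a closed convex proper subset of $\Delta$ with nonempty interior. A *cap* is a region of the form
$$
\Big\{x\in\Delta:\ \sum_{i\in I}x_i\le\alpha\Big\},\qquad \emptyset\ne I\subsetneq\{0,\dots,n\},\quad 0<\alpha<1. \tag{1.2}
$$
Given regions $A$ and $B$, let $P$ be the orthogonal projection on the span of the $e_x$ with $x\in NA$, and $Q$ the one on the span of the $f_m$ with $m\in NB$. The operator of time and band limiting is $PQP$.

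An operator has *range at most $r$* if, in each of the two bases, its matrix entries vanish between indices at $\ell^1$-distance greater than $2r$. Nothing else is assumed about the entries. We write $\mathcal C_N(r)$ for the space of operators of range at most $r$ that commute with $P$ and $Q$.

In $n$ variables one looks for $n$ independent operators. We say that $(A,B)$ has a *complete family* if, for some $r$ and infinitely many $N$, there are commuting $T_1,\dots,T_n\in\mathcal C_N(r)$ such that the least degree of a polynomial relation among them tends to infinity with $N$.

We call $O$ *generic* if the following holds for every nonconstant $\ell\in\mathbb Z^d$:
$$
\begin{gathered}\text{in each of } O\,\mathrm{diag}(\ell)\,O^{t}\text{ and }O^{t}\,\mathrm{diag}(\ell)\,O,\text{ the entries above the diagonal}\\ \text{are nonzero and have distinct absolute values.}\end{gathered} \tag{1.3}
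$$
Almost every $O$ is generic. Indeed, on either component of the orthogonal group one can make any prescribed entry the only nonzero one above the diagonal, so (1.3) removes countably many proper algebraic subsets.

Our results are the following.

**Theorem 1.** *Let $O$ be arbitrary and let $A$, $B$ be caps. For every $N$ there are $n$ commuting self-adjoint operators in $\mathcal C_N(2)$ whose joint spectrum on $PV_N$ is simple. They form a complete family.*

**Theorem 2.** *Let $O$ be generic. A pair of regions has a complete family if and only if both are caps.*

**Theorem 3.** *Let $n=2$, let $O$ be generic, and suppose that $A$ and $B$ are not both caps. Fix $r$, and let $N$ be large. Then $\mathcal C_N(r)$ consists of scalars, unless*
$$
A=\{\alpha_1\le x_i\le\alpha_2\},\qquad B=\{\beta_1\le m_j\le\beta_2\}.
$$
*In that case its elements are polynomials in one operator that has $N+1$ distinct eigenvalues.*

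A generic linear combination of the operators in Theorem 1 is a band matrix with simple spectrum on $PV_N$, so its eigenvectors diagonalize $PQP$. For $n=2$, Theorem 3 shows that such a matrix exists for large $N$ only for caps, because $\dim PV_N$ grows like $N^2$.

Theorem 3 applies in particular to the eigenvalue $(p_1+p_2)x_1-(p_3+p_4)x_2$ of the 5-term relation in [4]. The missing terms of that relation and (1.3) force its level lines to have irrational slope. Limiting along one of them therefore leaves only the scalars.

The closest earlier work is that of Bernard, Crampé, Nepomechie, Parez, Poulain d'Andecy and Vinet [16]. They found one commuting Heun operator, of the type in [10, 11], for cuts with coefficients $0$ and $1$. The Heun operator belongs to the family that we construct. The quadratic part of our generating function is a Gaudin Hamiltonian with boundary [17], or of Onsager type [18], and the link between Heun operators and Gaudin magnets appears in [19]. What Theorem 1 adds is that the whole family commutes with both projections and separates the eigenvectors. The Gaudin model in [20] is a different one, diagonalized by the polynomials themselves. We know of no earlier converse like Theorems 2 and 3 for these polynomials.

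We shall need the standard Wick symbol calculus. Let $U_k$ be the span of the products of at most $k$ operators $z_i\partial_j$ on $V_N$. Its elements have range at most $k$. Let $\mathcal R_k$ be the space of polynomials in $z,\zeta\in\mathbb C^d$ that are homogeneous of degree $k$ in each. For $N\ge k$ the map
$$
\sum c_{\kappa\lambda}z^\kappa\zeta^\lambda\ \longmapsto\ N^{-k}\sum c_{\kappa\lambda}z^\kappa\partial^\lambda \tag{1.4}
$$
is a bijection $\mathcal R_k\to U_k$, compatible with linear changes of coordinates. We write $T_N\to\sigma$ if the preimages of the $T_N$ converge to $\sigma$.

Put $E=z\cdot\zeta$ and identify $\sigma$ with $E\sigma$. Symbols are then the regular functions on the smooth symplectic variety
$$
M=\{E=1\}/\mathbb C^*,\qquad \dim M=2n .
$$
If $T_N\to\sigma$ and $T_N'\to\sigma'$, then
$$
T_NT'_N\to\sigma\sigma',\qquad N[T_N,T_N']\to\{\sigma,\sigma'\}. \tag{1.5}
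$$
On $M$ we put $x_i=z_i\zeta_i$ and $m_j=\tilde z_j\tilde\zeta_j$, where $\tilde\zeta=O^t\zeta$. Anticommutators are written $[\,\cdot\,,\cdot\,]_+$.

## 2 A generating function for the commuting operators and proof of Theorem 1

Let $A$ be the cap (1.2) and $B=\{\sum_{j\in J}m_j\le\beta\}$. Let $\Pi$ be the coordinate projection of $\mathbb R^d$ given by $I$, and $\Pi'$ the projection on the span of the columns of $O$ indexed by $J$. The operators $\hat x_I=\sum\Pi_{ik}z_i\partial_k$ and $\hat m_J=\sum\Pi'_{ik}z_i\partial_k$ have the eigenvalues $\sum_I x_i$ on $e_x$ and $\sum_J m_j$ on $f_m$.

By the theorem on two projections [21], $\mathbb R^d$ is an orthogonal sum of lines and planes invariant under $\Pi$ and $\Pi'$. In a suitable basis of each plane,
$$
\Pi=\tfrac12\begin{pmatrix}2&0\\0&0\end{pmatrix},\qquad \Pi'=\tfrac12\begin{pmatrix}1+\cos\theta&\sin\theta\\ \sin\theta&1-\cos\theta\end{pmatrix},\qquad 0<\theta<\pi .
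$$
Each line or plane has a number operator, the degree in its variables. Each plane $p$ also has spin operators $S^p=(S_1^p,S_2^p,S_3^p)$, of spin one half of its number operator.

Let $\theta_1,\dots,\theta_\kappa$ be the distinct angles, with cosines $c_i$ and sines $s_i$. Let $S^{(i)}$ be the sum of the $S^p$ over the planes of angle $\theta_i$. Set
$$
X_i=S_3^{(i)},\qquad Y_i=c_iS_3^{(i)}+s_iS_1^{(i)},\qquad Z_i=\sqrt{-1}\,s_iS_2^{(i)} .
$$
Operators with different $i$ commute, and
$$
[X_i,Y_i]=Z_i,\qquad [X_i,Z_i]=Y_i-c_iX_i,\qquad [Y_i,Z_i]=c_iY_i-X_i. \tag{2.1}
$$
Put $X=\sum X_i$ and $Y=\sum Y_i$, and define $a$, $b$ by
$$
X-a=\hat x_I-\lfloor\alpha N\rfloor-\tfrac12,\qquad Y-b=\hat m_J-\lfloor\beta N\rfloor-\tfrac12 .
$$
Then $a$ and $b$ are affine functions of the number operators, so they commute with all the spins. The projections $P$ and $Q$ are those on the negative spectral subspaces of $X-a$ and $Y-b$.

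Our family has two parts. The *auxiliary operators* are the number operators, with one omitted since their sum is $N$, together with the partial Casimirs
$$
(S^{p_1}+\dots+S^{p_j})^2,\qquad 2\le j\le k,
$$
where $p_1,\dots,p_k$ are the planes of one angle. They commute with each other and with all $S^{(i)}$, hence with $P$ and $Q$.

For the second part put $X(\lambda)=\sum_i X_i/(\lambda-c_i)$, define $Y(\lambda)$ and $Z(\lambda)$ likewise, and let
$$
\begin{aligned}
t_0(\lambda)&=X(\lambda)^2+Y(\lambda)^2-\lambda[X(\lambda),Y(\lambda)]_+-Z(\lambda)^2,\\
t(\lambda)&=t_0(\lambda)+2aY(\lambda)+2bX(\lambda),\qquad H_i=\operatorname{Res}_{\lambda=c_i}t(\lambda).
\end{aligned} \tag{2.2}
$$
A class of $k$ planes contributes $k+(k-1)+1=2k$ operators and a line contributes one. After the omission we have $n$ self-adjoint elements of $U_2$. The sum of the $H_i$ is the Heun operator $2ab-[X-a,Y-b]_+$.

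**Commutation with $P$ and $Q$.** Let $\rho(\lambda)=\sum_i s_iS_1^{(i)}/(\lambda-c_i)$. Since $Y(\lambda)-\lambda X(\lambda)=\rho(\lambda)-X$, we have
$$
t_0(\lambda)=(1-\lambda^2)X(\lambda)^2+(\rho(\lambda)-X)^2-Z(\lambda)^2 .
$$
The operator $\rho(\lambda)^2-Z(\lambda)^2$ is invariant under rotations about the third axis. Therefore
$$
H_i=H_i^0-s_i\,[X-a,\,S_1^{(i)}]_+,\qquad [H_i^0,X]=0. \tag{2.3}
$$
The eigenvalues of $X-a$ lie in $\mathbb Z+\frac12$, and $S_1^{(i)}$ changes them by $\pm1$. Between the eigenvalues $-\frac12$ and $\frac12$ the anticommutator vanishes. Hence $[H_i,P]=0$.

Both (2.1) and (2.2) are unchanged by $X_i\leftrightarrow Y_i$, $Z_i\to-Z_i$, $a\leftrightarrow b$. The same argument therefore gives $[H_i,Q]=0$.

**Commutativity.** We work in the enveloping algebra of (2.1). Write $J_1,J_2,J_3$ for $X,Y,Z$, and $C^\gamma_{\alpha\beta}(c)$ for the structure constants in (2.1). Repeated indices are summed. Since $C(c)$ is affine in $c$, partial fractions give
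$$
[J_\alpha(\lambda),J_\beta(\mu)]=\frac{C^\gamma_{\alpha\beta}(\mu)J_\gamma(\mu)-C^\gamma_{\alpha\beta}(\lambda)J_\gamma(\lambda)}{\lambda-\mu}.
$$
Write $t_0(\lambda)=g^{\alpha\beta}(\lambda)J_\alpha(\lambda)J_\beta(\lambda)$ with $g$ symmetric. From (2.1) one checks that $g^{\alpha\delta}(\lambda)C^\gamma_{\delta\beta}(\lambda)$ is antisymmetric in $\alpha,\gamma$. It follows that
$$
[t_0(\lambda),J_\beta(\mu)]=\frac{g^{\alpha\delta}(\lambda)C^\gamma_{\delta\beta}(\mu)}{\lambda-\mu}\,[J_\alpha(\lambda),J_\gamma(\mu)]_+ . \tag{2.4}
$$
Consequently $[t_0(\lambda),t_0(\mu)]$ is a linear combination of the terms $[J_\epsilon(\mu),[J_\alpha(\lambda),J_\gamma(\mu)]_+]_+$. The coefficients contain the factor $g^{\epsilon\beta}(\mu)C^\gamma_{\delta\beta}(\mu)$, which is antisymmetric in $\epsilon,\gamma$. By the identity
$$
[u,[v,w]_+]_+-[w,[v,u]_+]_+=[[u,w],v],
$$
the commutator is a linear combination of the $X_i,Y_i,Z_i$.

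The antiautomorphism that fixes $X_i,Y_i$ and negates $Z_i$ fixes $t_0$. It therefore negates the commutator, which must be a combination of the $Z_i$. The automorphism $X_i\leftrightarrow Y_i$, $Z_i\to-Z_i$ fixes $t_0$, hence the commutator, and it negates every such combination. So $[t_0(\lambda),t_0(\mu)]=0$.

For the remaining terms put $p(\lambda)=Y(\lambda)-\lambda X(\lambda)$. Then (2.4) reads
$$
[t_0(\lambda),X(\mu)]=\frac{[Z(\lambda),p(\mu)]_+-[p(\lambda),Z(\mu)]_+}{\lambda-\mu}.
$$
This is symmetric in $\lambda,\mu$, and the same holds with $Y$ in place of $X$. Also
$$
[X(\lambda),X(\mu)]=[Y(\lambda),Y(\mu)]=[X(\lambda),Y(\mu)]+[Y(\lambda),X(\mu)]=0 .
$$
Thus $[t(\lambda),t(\mu)]=0$, and the $H_i$ commute.

**Simplicity.** By the Clebsch–Gordan rule, a joint eigenspace of the auxiliary operators is a tensor product of irreducible modules, one for each $S^{(i)}$. On it $a$ is a scalar. Grade it by the eigenvalue of $X$. The lowest level is a line, and each later level is spanned by the images of the preceding one under the raising operators $S_+^{(i)}$.

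By (2.3), for $v$ of level $h$,
$$
H_iv\equiv-\tfrac12 s_i(2h+1-2a)\,S_+^{(i)}v
$$
modulo levels at most $h$. The coefficient is nonzero when $h+1<a$. Hence the lowest vector is cyclic for the $H_i$ on the range of $P$ in this eigenspace, whenever that range is nonzero. Commuting self-adjoint operators with a cyclic vector have simple joint spectrum.

**Independence.** After division by powers of $N$, our operators converge to symbols. Grade symbols by their weight under the rotation generated by $X$. The auxiliary symbols have weight zero. By (2.3), the part of highest weight in the symbol of $H_i$ is $-s_i(\sum_Ix_k-\alpha E)S_+^{(i)}$.

Suppose that the $n$ symbols satisfy a relation on $M$. Homogenize it and take its part of highest degree in the $H_i$. This gives a relation on $\mathbb C^{2d}$ among all the number symbols, the partial Casimirs and the $S_+^{(i)}$. No such relation exists. The symbols $S^p$ are arbitrary vectors of $\mathbb C^3$, and in each class their squared lengths, the squared lengths of their partial sums, and one component of the total can be varied independently.

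Finally, relations of bounded degree among the operators for infinitely many $N$ would, after normalization, converge along a subsequence to a relation among the symbols. This proves Theorem 1.

## 3 Reduction of $\mathcal C_N(r)$ to conditions on symbols

From now on $O$ is generic. Every symbol has a decomposition under the diagonal torus,
$$
\sigma=\sum_\mu z^{\mu_+}\zeta^{\mu_-}\varphi_\mu(x), \tag{3.1}
$$
where $\mu=\mu_+-\mu_-$ runs through the integer vectors of sum zero, and $\mu_\pm$ are its positive and negative parts. If $\sigma\in\mathcal R_k$, then $\varphi_\mu$ is homogeneous of degree $k-|\mu_+|$.

**Lemma 1.** *For every $r$ there is a $k$, independent of $N$, such that every operator of range at most $r$ lies in $U_k$.*

*Proof.* As a $GL_d$-module, $\operatorname{End}V_N=\bigoplus_{j\le N}W_j$, where $U_k=\bigoplus_{j\le k}W_j$ and $W_j\cong\mathcal R_j/E\mathcal R_{j-1}$. We regard $W_j$ as a space of functions on the set $\Omega$ of nilpotent matrices $z\zeta^t$ of rank one. This set is a single $GL_d$-orbit.

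Let $\sigma\in W_j$ be a component of an operator of range at most $r$. Its weights satisfy $|\mu_+|\le r$, both for the diagonal torus and for its conjugate by $O$. All $x_i$ vanish at the matrix unit in position $(0,1)$. By (3.1), $\sigma$ vanishes there to order at least $j-r$.

Each weight component of $\sigma$ is obtained from $\sigma$ by an interpolation polynomial of degree at most $2rn$ in the vector fields of the torus. Translating a point by an element of either torus therefore lowers the order of vanishing of $\sigma$ by at most $2rn$.

By (1.3), the Lie algebras of the two tori generate $\mathfrak{gl}_d$. So every element of $GL_d$ is a product of at most $L$ elements of the tori, for some $L$ [22, §2.2]. If $j>r+2rnL$, then $\sigma$ vanishes at every point of $\Omega$. $\square$

A *wall* is a quadratic form
$$
F=\sum_i(\ell_i-\alpha)z_i\zeta_i ,
$$
where $\ell\in\mathbb Z^d$, the differences $\ell_i-\ell_k$ have greatest common divisor $1$, and $\min\ell<\alpha<\max\ell$. It has rank at least four, so it is irreducible. Its *width* is $w=\max\ell-\min\ell$. Its Hamiltonian flow is
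$$
z_i\to t^{\ell_i}z_i,\qquad \zeta_i\to t^{-\ell_i}\zeta_i,\qquad t\in\mathbb C^* .
$$
A symbol *respects* $F$ if, for every $j$, its part of weight $j$ under this flow is divisible by $F^{|j|}$. Such symbols form an algebra. They are constant along the orbits in $F=0$, and $F$ divides $\{\sigma,F\}$.

Call $A$ *rational* if it is cut out of $\Delta$ by finitely many inequalities $\ell\cdot x\le\alpha$ with $\ell$ integral. Its walls are then given by the facets that meet the interior of $\Delta$. It is a cap exactly when it has one wall, of width $1$.

**Lemma 2.** *Suppose that $T_N\in U_k$ commutes with $P$ and $T_N\to\sigma$ along a sequence of $N$. If $A$ is rational, $\sigma$ respects its walls. Otherwise $\sigma$ respects a wall of width at least $2$ that depends only on $A$.*

*Proof.* By (1.4),
$$
T_Ne_x=\sum_\mu c_{\mu,N}(x)\,\varphi_{\mu,N}(x/N)\,e_{x+\mu}.
$$
Here $c_{\mu,N}(x)\ne0$ for $x\ge\mu_-$, and the $\varphi_{\mu,N}$ are polynomials of degree at most $k$ on $\sum x_i=1$ that converge to the $\varphi_\mu$ of (3.1). Away from the boundary of $N\Delta$, commutation with $P$ therefore says that
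$$
\varphi_{\mu,N}(x/N)=0\quad\text{if exactly one of }x,\ x+\mu\text{ lies in }NA. \tag{3.2}
$$

Let $A$ be rational, and consider a facet $\ell\cdot x=\alpha$. Near an interior point of the facet, (3.2) holds on $|\ell\cdot\mu|$ consecutive lattice layers $\ell\cdot x=\text{const}$. Each layer contains a large lattice box of dimension $n-1$. So $\varphi_{\mu,N}$ vanishes on $|\ell\cdot\mu|$ parallel hyperplanes that tend to $\ell\cdot x=\alpha$. In the limit $F^{|\ell\cdot\mu|}$ divides $\varphi_\mu$.

Now let $A$ not be rational. Consider its tangent hyperplanes at the boundary points $y$, interior to $\Delta$, where the supporting hyperplane is unique. A convex body is the intersection of its supporting half-spaces at such regular points [23, §2.2]. So either one of these hyperplanes has an irrational direction, or there are infinitely many of them.

Let $\Lambda$ be the lattice of those $\mu$ that are parallel to all the irrational ones and to all but finitely many of the others. It is finitely generated, so its annihilator, modulo constant vectors, has dimension at least two. The annihilator is rational, so it contains a primitive integer vector $\ell$ of width at least $2$. It suffices to prove that $\varphi_{\mu,N}=0$ for $\mu\notin\Lambda$ and large $N$. Then $\sigma$ has weight zero for $\ell$, and it respects any wall with this $\ell$.

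We use the fact that, within a bounded distance of $Ny$, the set $NA$ differs from its tangent half-space only within distance $o(1)$ of the hyperplane.

Suppose first that $\nu\cdot\mu\ne0$ for an irrational normal $\nu$. The values of $\nu$ on the lattice are dense in $\mathbb R$. Hence there are independent lattice vectors $v_1,\dots,v_n$ with all $\nu\cdot v_i$ as small as we please and $\nu\cdot v_1\neq 0$. We can then place a box
$$
\Big\{x+\sum k_iv_i:\ 0\le k_i\le k\Big\}
$$
at a bounded distance from $Ny$, in the middle of the slab where (3.2) applies. Thus $\varphi_{\mu,N}=0$.

Otherwise $\mu$ is transversal to $k+1$ tangent hyperplanes with distinct rational directions. Write one of them as $\ell'\cdot x=\alpha'$, with $\ell'$ primitive and pointing outwards. For $x$ near $Ny$ in the layer $\ell'\cdot x=\lfloor N\alpha'\rfloor$, exactly one of $x-\mu$, $x+\mu$ lies in $NA$. By (3.2),
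$$
\varphi_{\mu,N}((x-\mu)/N)\,\varphi_{\mu,N}(x/N)=0
$$
on a large box in this layer. So $\varphi_{\mu,N}$ has a linear factor in this direction. Having $k+1$ such factors, it is zero. $\square$

When $A$ is not rational, we call the wall of Lemma 2 the wall of $A$. The walls of $B$ are defined in the same way with $\tilde z,\tilde\zeta$.

Let $F_1,\dots,F_p$ be the walls of $A$, of widths $w_i$, and $G_1,\dots,G_q$ those of $B$, of widths $w'_j$. Let $\mathcal S$ be the algebra of symbols that respect all of them. Lemma 2 and the compactness of the Grassmannian give the following statement.

$(\ast)$ *A sequence of $D$-dimensional subspaces of $U_k$, commuting with $P$ and $Q$, has a subsequence that converges to a $D$-dimensional subspace of $\mathcal S\cap\mathcal R_k$.*

## 4 Final count of multiplicities and proof of Theorem 2

Write a wall of $B$ as $G=\sum G_{ik}z_i\zeta_k$. By (1.3), no $G_{ik}$ with $i\ne k$ vanishes. Under the flow of $F_i$, the form $G$ therefore has nonzero parts of the extreme weights $\pm w_i$. These parts are not multiples of $F_i$, so they survive on $F_i=0$. The same holds with $A$ and $B$ exchanged.

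**Lemma 3.** *If a nonzero $\sigma\in\mathcal S$ vanishes on one of the walls, then $A$ and $B$ are caps.*

*Proof.* Factor
$$
\sigma=\sigma'\prod_iF_i^{r_i}\prod_jG_j^{s_j},
$$
where no wall divides $\sigma'$. Since $\sigma$ respects $F_i$, the restriction of $\sigma/F_i^{r_i}$ to $F_i=0$ has its weights in $[-r_i,r_i]$.

The ring $\mathbb C[z,\zeta]/(F_i)$ is a graded domain. In it, the difference between highest and lowest weight is additive under products, and it equals $2w_i$ for each $G_j$. Hence
$$
w_i\sum_js_j\le r_i,\qquad\text{and likewise}\qquad w'_j\sum_ir_i\le s_j. \tag{4.1}
$$
Some exponent is positive, so by (4.1) all of them are. Summing over $i$ and over $j$ gives $(\sum w_i)(\sum w_j')\le1$. Each region thus has one wall, of width $1$. $\square$

**Lemma 4.** *If $\sigma_1,\dots,\sigma_n\in\mathcal S$ are algebraically independent and Poisson commute, then some nonzero element of $\mathcal S$ vanishes on $F_1=0$.*

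*Proof.* The critical values of $(\sigma_1,\dots,\sigma_n):M\to\mathbb C^n$ lie in the zero set of a nonzero polynomial $R$. Put $\sigma_*=R(\sigma_1,\dots,\sigma_n)$. This is a nonzero element of $\mathcal S$.

Suppose that $\sigma_*$ does not vanish identically on $F_1=0$. Choose an orbit of the flow in this wall on which $\sigma_*$ is a nonzero constant and both extreme parts of $G_1$ are nonzero. Along it, $G_1$ is a Laurent polynomial $G_1(t)$ with extreme exponents $\pm w_1$. It has a root in $\mathbb C^*$.

At every point of the orbit the Hamiltonian fields $\xi_k$ of the $\sigma_k$ are independent, so they span a Lagrangian plane. They annihilate $F_1$ there. The Hamiltonian field of $F_1$ is thus symplectically orthogonal to the plane, and hence lies in it. It equals $\sum\lambda_k(t)\xi_k$, with $\lambda_k$ holomorphic on $\mathbb C^*$.

Since $G_1$ divides each $\{\sigma_k,G_1\}$, we obtain
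$$
t\,\frac{dG_1}{dt}=c(t)\,G_1(t)
$$
with $c$ holomorphic on $\mathbb C^*$. A solution of this equation with a zero vanishes identically, which is a contradiction. $\square$

Now let $T_1,\dots,T_n$ be a complete family. By Lemma 1 its members lie in $U_k$ for a fixed $k$. Choose $j$ so large that
$$
\binom{j+n}{n}>\binom{3kj+n-1}{n-1}. \tag{4.2}
$$
For large $N$, the monomials of degree at most $j$ in the $T_i$ span a space of dimension $\binom{j+n}{n}$ consisting of commuting operators. By $(\ast)$ and (1.5), we obtain a Poisson commutative space $W\subset\mathcal S\cap\mathcal R_{kj}$ of the same dimension.

In the chart $z=(1,z')$, $\zeta=(1-z'\cdot\zeta',\zeta')$ of $M$, the elements of $W$ are polynomials of degree at most $3kj$ on $\mathbb C^{2n}$. Suppose that any $n$ of them are algebraically dependent. Then the evaluation map $\mathbb C^{2n}\to W^*$ has rank at most $n-1$, and a generic affine subspace of dimension $n-1$ has dense image in the image of $\mathbb C^{2n}$. Restriction to that subspace is injective on $W$, contrary to (4.2).

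So $W$ contains $n$ algebraically independent elements. By Lemmas 4 and 3, $A$ and $B$ are caps. Together with Theorem 1, this proves Theorem 2.

## 5 Proof of Theorem 3

Let $n=2$. We determine the possible restrictions to a wall of a symbol that respects a wall $F$ of $A$ and a wall $G$ of $B$.

**Lemma 5.** *If $F$ has width $w\ge2$ and $\sigma$ respects $F$ and $G$, then $\sigma$ is constant on $F=0$.*

*Proof.* After a permutation and a shift, $\ell=(0,v,w)$ with $0<v<w$. Put $\gamma=(w-v,-w,v)$. We use local coordinates $s,u,F,t$ on $M$, defined by
$$
z=(1,\,ut^v,\,t^w),\qquad \zeta_i=x_i/z_i,\qquad x_1=-ws .
$$
On the wall, $x=x^0+s\gamma$ for a fixed $x^0$. The symplectic form is
$$
-w\,ds\wedge d\log u+dF\wedge d\log t .
$$

On the wall, $\sigma$ is a function $\sigma_0(s,u)$, polynomial in $s$. Since $\sigma$ respects $F$, the derivative $\partial_F\sigma$ at $F=0$ involves only the powers $t^{-1},1,t$. The Hamiltonian field of $\sigma$ is tangent to the wall. It projects to the Hamiltonian field of $\sigma_0$ in the variables $(s,u)$, and it moves $t$ by an infinitesimal Möbius transformation.

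This field is also tangent to $G=0$. It therefore preserves every cross ratio $\chi(s,u)$ of simple roots in $t$ of $G$:
$$
\partial_s\sigma_0\;\partial_u\chi=\partial_u\sigma_0\;\partial_s\chi. \tag{5.1}
$$
As $s\to\infty$,
$$
G/s\to G_\infty(u,t)=\sum_{i,k}G_{ik}\gamma_k\,z_i/z_k .
$$
We claim that for large $u$ the $2w$ roots of $G_\infty$ are simple and have a nonconstant cross ratio $\chi_\infty(u)$.

The Newton polygon for $u\to\infty$ has its vertices at the terms $t^{-w}$, $ut^{v-w}$, $ut^v$, $t^w$, all with nonzero coefficients. So the roots are simple. Of them, $v$ tend to $0$, $w-v$ tend to $\infty$, and $w$ tend to distinct limits in $\mathbb C^*$.

If $w\ge3$, two roots have the same limit. Their cross ratio with two roots of the last group tends to a degenerate value, so it is not constant.

If $w=2$, the limits are $0,\infty,\pm t_0$, which form a harmonic quadruple. Put $p=G_{01}$, $q=G_{12}$, $r=G_{02}$ and $g=G_{00}-2G_{11}+G_{22}$. Then $t^2G_\infty=\sum a_jt^j$, with
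$$
a_4=a_0=r,\qquad a_3=pu-2q/u,\qquad a_2=g,\qquad a_1=qu-2p/u .
$$
If the cross ratio were constant, the cubic invariant
$$
72a_4a_2a_0+9a_3a_2a_1-27a_4a_1^2-27a_3^2a_0-2a_2^3
$$
would vanish identically in $u$. Its coefficient of $u^2$ gives $g=3r(p^2+q^2)/(pq)$. Its constant term is then
$$
-\frac{54r}{pq}\,(p^2-q^2)^2\Big(1+\frac{r^2(p^2+q^2)}{p^2q^2}\Big),
$$
which is nonzero by (1.3). This proves the claim.

The corresponding $\chi$ is holomorphic in $(1/s,u)$ near $s=\infty$. So $\partial_u\chi\to\chi_\infty'$ and $\partial_s\chi=O(s^{-2})$. If $\sigma_0$ had degree $h\ge1$ in $s$, then for generic $u$ the left side of (5.1) would have exact order $s^{h-1}$, while the right side would be $O(s^{h-2})$. Hence $\sigma_0$ is independent of $s$.

By (3.1), the coefficient of each nonzero power of $u$ in $\sigma_0$ is divisible by some $x_i^0+s\gamma_i$. These coefficients must vanish, and $\sigma_0$ is constant. $\square$

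The walls of width $1$ are, up to sign, $F=x_i-\alpha$ and $G=m_j-\beta$. Let $e$ be a unit vector orthogonal to the $i$th coordinate axis and to column $j$ of $O$, and put $\nu_{ij}=(e\cdot z)(e\cdot\zeta)$.

**Lemma 6.** *If $\sigma$ respects these two walls, its restriction to $F=0$ is a polynomial in $\nu_{ij}$.*

*Proof.* Choose orthonormal coordinates in which $F=z_0\zeta_0-\alpha$, $G=\tilde z_0\tilde\zeta_0-\beta$ and $\nu=\nu_{ij}=z_2\zeta_2$, with
$$
\tilde z_0=cz_0+sz_1,\qquad \tilde z_1=-sz_0+cz_1,
$$
and likewise for $\zeta$. By (1.3), $0<|c|<1$.

The flow of $\nu$ preserves $F$ and $G$, so we may assume that $\sigma$ has a pure weight $k$ under it. By the symmetry $z\leftrightarrow\zeta$ we may take $k\ge0$. Since $\sigma$ is constant on the orbits in each wall, there are polynomials $\varphi$, $\tilde\varphi$ with
$$
\sigma=(z_2\zeta_1)^k\varphi(\nu)\ \text{ on }F=0,\qquad \sigma=(z_2\tilde\zeta_1)^k\tilde\varphi(\nu)\ \text{ on }G=0 .
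$$
We must show that $\varphi=0$ when $k>0$.

On the intersection of the walls put
$$
x=z_1\zeta_1=1-\alpha-\nu,\qquad m=\tilde z_1\tilde\zeta_1=1-\beta-\nu,\qquad \rho=\zeta_1/\tilde\zeta_1 .
$$
The equation $s^2\alpha=(cz_1-\tilde z_1)(c\zeta_1-\tilde\zeta_1)$ becomes
$$
cm\rho^2-(c^2x+m-s^2\alpha)\rho+cx=0 .
$$
For large $\nu$, each root comes from a point of the intersection: take $\tilde\zeta_1=z_2=1$, $\zeta_1=\rho$, $z_1=x/\rho$, $\tilde z_1=m$ and $\zeta_2=\nu$. So $\rho^k\varphi(\nu)=\tilde\varphi(\nu)$ holds for both roots. As $\nu\to\infty$ the roots tend to $c$ and $1/c$, whose $k$th powers differ when $k>0$. Hence $\varphi=0$. $\square$

Suppose now that $A$ and $B$ are not both caps. By Lemma 3, an element of $\mathcal S$ is determined by its restriction to any one wall. There are three cases.

1. Some wall has width at least $2$. Then $\mathcal S=\mathbb C$ by Lemma 5, applied with $A$ and $B$ exchanged if necessary.

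2. All walls have width $1$, and one region, say $B$, has walls in two directions $j\ne j'$. On a wall $x_i=\alpha$, every $\sigma\in\mathcal S$ is a polynomial in $\nu_{ij}$ and also a polynomial in $\nu_{ij'}$. No entry of $O$ vanishes, so the two vectors $e$ are neither parallel nor orthogonal. Thus $\nu_{ij'}$ is not constant on the level sets of $\nu_{ij}$ in the wall. Again $\mathcal S=\mathbb C$.

3. The regions are the exceptional ones of Theorem 3. Then $\nu_{ij}\in\mathcal S$, and Lemma 6 gives $\mathcal S=\mathbb C[\nu_{ij}]$.

By Lemma 1, $\mathcal C_N(r)\subset U_k$ for a fixed $k$. By $(\ast)$, for large $N$ the elements of $U_k$ that commute with $P$ and $Q$ form a space of dimension at most $\dim(\mathcal S\cap\mathcal R_k)$.

In the first two cases this bound is $1$, so the space consists of scalars. In the third it is $k+1$, and it is attained by the polynomials of degree at most $k$ in $(e\cdot z)(e\cdot\partial)$. This operator has the eigenvalues $0,1,\dots,N$. Theorem 3 is proved.

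**An additional comment.** Some condition on $O$ is needed in Theorem 3. Let $O$ diagonalize a rotated spin operator in the representation of spin one, and cut along level lines of $x_1-x_2$ and $m_1-m_2$. The two corresponding operators generate $\mathfrak{sl}_2$. As in Section 2, their Heun operator and their Casimir commute with $P$ and $Q$. Here both eigenvalues belong to 5-term relations, and (1.3) fails.

Two questions remain open. For $n\ge3$, Theorem 2 rules out complete families but not an isolated commuting operator, and we expect the analogue of Theorem 3 to hold. Also, our converse theorems concern operators that are banded in both bases and commute with $P$ and $Q$ separately. We have not treated matrices that are only assumed to be banded in $x$ and to commute with $PQP$.
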